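\documentclass[a4paper,oneside]{article}
\usepackage[margin=3.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\ns}{{}^\ast}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Gal}{Gal}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{pr}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\newtheorem{defin}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{alphthm}{Theorem}
\renewcommand{\thealphthm}{\Alph{alphthm}}

\title{Ramsey partition regularity in three variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
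We prove a structure theorem for arbitrary Ramsey partition regular polynomial equations in three variables. It yields a complete classification for the equations $F(x)=G(y,z)$, for homogeneous equations and, together with a counting argument, for the equations $y=Q(x,z)$. This solves the first part of a problem of Di Nasso, Luperi Baglini, Mamino, Mennuni and Ragosta, and makes progress on the second. We also show that a Ramsey version of Moreira's Theorem on $x,x+y,xy$ fails.
\end{abstract}

\tableofcontents

\section{Introduction}

In arithmetic Ramsey theory, a finite monochromatic configuration can sometimes be upgraded to an infinite one. The model case is the passage from Schur's Theorem on $x+y=z$ to Hindman's Theorem on finite sums~\cite{Hin}. In~\cite{RW}, M.~Di Nasso, L.~Luperi Baglini, M.~Mamino, R.~Mennuni and M.~Ragosta developed a nonstandard framework for deciding when such an upgrade is possible at the level of pairs. Related infinite polynomial patterns are studied in~\cite{Ack,KMRR,LS}.

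\begin{defin}
An equation $P(x,y,z)=0$ is \emph{Ramsey partition regular} (Ramsey PR) if every finite colouring of $\N=\{1,2,\dots\}$ has a colour $C$ and an infinite $H\subseteq C$ such that, for all $x<y$ in $H$, some $z\in C$ satisfies $P(x,y,z)=0$.
\end{defin}

In~\cite{RW} this is called Ramsey partition regularity in $(x,y),z$. The main result on polynomials there, \cite[Theorem~B]{RW}, concerns the equations $ax^n+G_1(y)=G_2(z)$, where $a,n\in\N$ and $G_1,G_2$ are nonzero and without constant term. It says that the Ramsey PR ones are the multiples of $z=y\pm x$. In \cite[Problem~6.2]{RW} it is asked whether this extends to arbitrary polynomials in $x$, and to arbitrary multivariate polynomials.

In the general setting, changes of variable produce new examples. The equation $(z-x-y)^2=4xy$ is Ramsey PR because it is the image of Schur's equation under $n\mapsto n^2$. So is $x^2+y^2+z^2=xyz+4$, by means of $n\mapsto\varrho^n+\varrho^{-n}$ with $\varrho=2+\sqrt3$. Our first result says that, up to such changes of variable, every Ramsey PR equation has a very restricted shape.

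\begin{alphthm}\label{A}
Let $P\in\Z[x,y,z]$ be nonzero. If $P=0$ is Ramsey PR, then one of the following holds, for some choice of sign.
\begin{enumerate}
\item\label{A1} $P$ is divisible by $z-x$ or by $z-y$.
\item\label{A2} $P(f(S),f(T),f(T\pm S))=0$ identically, for a nonconstant $f\in\Z[T]$ with positive leading coefficient.
\item\label{A3} $P(f(S),f(T),f(TS^{\pm1}))=0$ identically, where $f\in\R[T,T^{-1}]$ and, for some real quadratic unit $\varrho>1$, the numbers $f(\varrho^n)$ are integers tending to $+\infty$.
\item\label{A4} $P(f(S),f(T),f(W))=0$ for all $T$ and all large real $S$, where $f\in\Q[T]$ is nonconstant and $W$ is one of
\[a(S)\,T,\qquad a(S)\,T+S,\qquad a(S)\,(T-S).\]
Here $a$ is positive, some power $a^n$ with $n\in\N$ is a nonconstant rational function and, as $S\to+\infty$, either $a(S)\to1$ or $a(S)\asymp S^{\pm1}$.
\end{enumerate}
Conversely, each of \ref{A1}, \ref{A2}, \ref{A3} implies that $P=0$ is Ramsey PR.
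\end{alphthm}

Let $P^{\rm top}$ be the sum of the terms of $P$ whose total degree in $y,z$ is maximal. A mild condition on $P^{\rm top}$ turns Theorem~\ref{A} into a characterisation.

\begin{alphthm}\label{B}
Suppose that $P^{\rm top}$ is a polynomial in $x$ times a form in $y,z$. Then $P=0$ is Ramsey PR if and only if point~\ref{A1} or point~\ref{A2} of Theorem~\ref{A} holds. In particular, for polynomials over $\Z$:
\begin{enumerate}
\item If $F$ is nonconstant, then $F(x)=G(y,z)$ is Ramsey PR if and only if $G(y,z)$ equals $F(z)$, or $F(r\pm(z-y))$ for some $r\in\Z$.
\item If $F,G_1,G_2$ are nonconstant, then $F(x)+G_1(y)=G_2(z)$ is Ramsey PR if and only if it is a constant multiple of $z=y\pm(x-r)$ for some $r\in\Z$.
\item If $P$ is homogeneous and not divisible by $z-x$ or $z-y$, then $P=0$ is Ramsey PR if and only if $P(S^n,T^n,(T\pm S)^n)=0$ identically for some $n\in\N$.
\end{enumerate}
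\end{alphthm}

The second point contains \cite[Theorem~B]{RW} and answers the first question of \cite[Problem~6.2]{RW}.

One might now expect all nontrivial Ramsey PR equations to come from addition or multiplication. The next theorem shows that there are others. Given $r\in\Q$, write $X=x-r$, $Y=y-r$, $Z=z-r$. For $q\in\Q_{>0}$, call $(r,q)$ \emph{admissible} if the denominators of $r$ and $r+1/q$ are coprime.

\begin{alphthm}\label{C}
Let $Q$ be a polynomial in two variables over $\Q$, and let $q$ range over $\Q_{>0}$.
\begin{enumerate}
\item The equation $y=Q(x,z)$ is Ramsey PR if and only if it is $Y=qXZ$ with $(r,q)$ admissible or, with $r\in\Z$, one of
\[Y=Z,\qquad Y=Z\pm X,\qquad Y=qXZ+X,\qquad Y=qXZ+Z.\]
\item The equations $Z=qXY$ with $(r,q)$ admissible, and $Z=X$, $Z=Y$, $Z=Y\pm X$ with $r\in\Z$, are Ramsey PR. Any other Ramsey PR equation $z=Q(x,y)$ has one of the forms
\begin{equation}\label{four}
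Z=qXY+X,\quad Z=qXY+Y,\quad Z=qX(Y-X),\quad Z=(qX+1)(Y-X).
\end{equation}
\end{enumerate}
\end{alphthm}

None of the forms~\eqref{four} is symmetric, so we get a converse to Hindman's Theorem: if $Q$ is commutative and $z=Q(x,y)$ is Ramsey PR, then $Q$ is associative.

Ordinary partition regularity of $y=xz+x$ is due to S.~Goswami~\cite{Gos}. The Ramsey partition regularity of $y=xz+z$ follows at once from a theorem of Di Nasso, Luperi Baglini, Mennuni, Ragosta and A.~Vegnuti~\cite{SQ}. The hardest step in Theorem~\ref{C} is the following.

\begin{alphthm}\label{D}
If $a\in\Q(x)$ has degree $-1$, then $z=x+a(x)y$ is not Ramsey PR.
\end{alphthm}

For $a(x)=1/x$, ordinary partition regularity of this equation is J.~Moreira's theorem on $x,x+y,xy$~\cite{Mor}. In the terminology of~\cite{RW}, Theorem~\ref{D} shows that $(x+y=z)\wedge(xy=t)$ is not Ramsey PR in $(x,t),z\mid y$, hence not in $(x,t),y,z$. These are two of the four open entries of \cite[Table~3]{RW}.

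We do not reach a characterisation valid for every $P$: case~\ref{A4} of Theorem~\ref{A} is only partly decided, and the equations~\eqref{four} remain open.

Some of the methods have precedents. Lemma~\ref{padic} elaborates on the digit argument used for \cite[Theorem~B]{RW}. Viewing Siegel's Theorem through function fields inside a nonstandard number field goes back to A.~Robinson and P.~Roquette~\cite{RR}. Counting gaps in digit expansions is a classical way of building colourings~\cite{DHLL}, and our proof of Theorem~\ref{D} uses a weighted version of it.

Section~\ref{s2} sets up the nonstandard tools. Section~\ref{s3} analyses relations that are affine in the last two variables. In Section~\ref{s4} we reduce arbitrary equations to these, and prove Theorems~\ref{A} and~\ref{B}. Theorems~\ref{D} and~\ref{C} are proven in Sections~\ref{s5} and~\ref{s6}, and Section~\ref{s7} lists the remaining questions.

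\section{Ramsey triples}\label{s2}

We work in a $\mathfrak c^+$-saturated nonstandard universe and omit stars on standard functions. Two tuples are \emph{equivalent}, written $\xi\sim\xi'$, if they lie in the same sets of the form $\ns A$. We may assume that equivalent tuples from $\ns\N$ are conjugate under an automorphism of $\ns\N$ with its full structure; a large enough special model has this property \cite[Section~10.4]{Hod}. Countable sets, such as $\Q$ and $\Qb\subseteq\mathbb C$, are identified with subsets of $\N$ when convenient.

We write $\approx$ for ``infinitely close'', and $\xi\asymp\xi'$ if $\xi/\xi'$ and $\xi'/\xi$ are both finite. Let $\T=\R/\Z$, and let $\|\cdot\|$ be the distance to the nearest integer.

Following~\cite{RW}, a pair $(\alpha,\beta)\in\ns\N^2$ is a \emph{Ramsey pair} if, whenever $(\alpha,\beta)\in\ns A$, the set $A$ contains all increasing pairs from some infinite set.

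\begin{defin}
A \emph{Ramsey triple} is a triple $(\alpha,\beta,\gamma)$ in which $(\alpha,\beta)$ is a Ramsey pair and $\gamma\sim\alpha$. Relative to it, $\xi\in\ns\N$ is \emph{moderate} if $\xi\le h(\alpha)$ for some $h:\N\to\N$, and \emph{huge} otherwise. A hyperreal is \emph{negligible} if its absolute value is less than $1/n$ for all moderate $n$.
\end{defin}

\begin{fact}[{\cite[Theorem~3.8, Proposition~2.13]{RW}}]\label{dich}
An equation is Ramsey PR if and only if some Ramsey triple solves it. If $(\alpha,\beta,\gamma)$ is a Ramsey triple, then $\alpha\sim\beta\sim\gamma$ and $\beta$ is huge. Moreover, for every $g:\N\to\N$, either $g(\alpha)=g(\beta)$, or $g(\beta)$ is huge and $(g(\alpha),g(\beta),g(\gamma))$ is a Ramsey triple.
\end{fact}

Standard functions of moderate elements are moderate or, if they are real-valued and nonzero, not negligible. An element of $\ns\Qb$ that is algebraic over $\Q(\alpha)$ is a standard function of $\alpha$. In particular, $\alpha$ and $\beta$ are algebraically independent.

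We refer to the following properties as \emph{rigidity}.

\begin{fact}
Let $\xi\sim\xi'$.
\begin{enumerate}
\item If $\xi'=h(\xi)$ for a standard $h$, then $\xi'=\xi$. Hence equivalent hyperintegers at finite distance are equal.
\item If $g$ is a standard function into a compact metric space, then $g(\xi)\approx g(\xi')$.
\item If $g$ is a standard real-valued function and $g(\xi)-g(\xi')$ is finite, then it is infinitesimal.
\end{enumerate}
\end{fact}

The first point is \cite[Fact~2.4]{RW}, the second is immediate, and the third follows by applying them to integer and fractional parts. By taking logarithms, if $g>0$ and $g(\xi)\asymp g(\xi')$, then $g(\xi)/g(\xi')\approx1$.

\section{Affine relations}\label{s3}

Fix a Ramsey triple $(\alpha,\beta,\gamma)$. Given a standard function $\tau$ on $\N$, we always write
\[s=\tau(\alpha),\qquad t=\tau(\beta),\qquad w=\tau(\gamma).\]

Let $L$ be a finite extension of $\Q_p$, with uniformiser $\varpi$ and valuation $v:L^\times\to\Z$. Fix representatives for the residue field, so that elements of $L$ have digits. If $S\in\ns L$ is nonstandard and $\xi\in\ns L^\times$ is algebraic over $L(S)$, then
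\begin{equation}\label{newton}
v(\xi)=d\,v(S)+c\qquad\text{for some }d,c\in\Q.
\end{equation}
We only use this when $v(S)$ is infinite. In that case it holds because, in a polynomial relation between $S$ and $\xi$, two monomials have the same valuation.

\begin{lemma}\label{padic}
Let $\tau:\N\to L$, and suppose that $s$ is nonstandard and has a standard part $r\in L$. Suppose that $w=at+b$, where $a,b\in\ns L$ are algebraic over $L(s)$ and $a\ne0$. Put $S=s-r$, $T=t-r$, $W=w-r$. Then either
\begin{enumerate}
\item $v(T)$ is huge, and $W=aT$ or $W=aT+S$; or
\item $v(T)=v(S)$ and $W=a(T-S)$; or
\item\label{bad} $v(T)=v(S)=v(W)$ and $W=a(T-S)+S$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $v(S)$ is positive and infinite. If $v(T)$ is huge, put $U=T$. Otherwise $v(T)=v(S)$, and we put $U=T-S$. In both cases $v(U)>Nv(S)$ for all $N\in\N$. In the second case, this is because the string of digits of $T$ up to position $Nv(T)$ is a moderate function of $\beta$, so by Fact~\ref{dich} it equals the corresponding string for $S$.

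Write $W=aU+\xi$, where $\xi$ is algebraic over $L(S)$. By~\eqref{newton} applied to $a$, we have $v(W-\xi)>Nv(S)$ for all $N\in\N$. Suppose that $\xi\ne0$. By~\eqref{newton}, $v(W)=v(\xi)$ is a standard function of $v(S)$, so $v(W)=v(S)$ by rigidity. If also $\xi\ne S$, then $v(W-S)=v(\xi-S)=d\,v(S)+c$ for some $d,c\in\Q$. The digit of $W$ in position $d\,v(W)+c$ then differs from the digit of $S$ in position $d\,v(S)+c$, against $\alpha\sim\gamma$. Hence $\xi\in\{0,S\}$.
\end{proof}

For the rest of the section we assume the following.
\begin{equation}\label{H}
\parbox{0.86\textwidth}{$\tau:\N\to\Qb$, the number $|t|$ is infinite, $\beta=f(t)$ for some $f\in\Qb[T,T^{-1}]$, and $w=at+b$, where $a,b\in\ns\Qb$ are algebraic over $\Q(\alpha)$ and $a\neq0$.}
\end{equation}
If $n$ is the top exponent of $f$, then $|t|\asymp\beta^{1/n}$, whereas $|a|^{\pm1}$ and $|b|$ are less than $\log\beta$. Thus $w/(at)\approx1$ and $\beta^{1/2}\le\gamma\le\beta^2$.

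\begin{lemma}\label{degree}
We have $|a|\asymp|s|^d$ for some $d\in\{0,\pm1\}$. If $d=0$, then $|a|\approx1$.
\end{lemma}

\begin{proof}
In a polynomial relation between $s$ and $a$, the two largest monomials have comparable absolute values. So $|a|\asymp|s|^d$ for some $d\in\Q$. For $\tau'=\lfloor\log|\tau|\rfloor$ we obtain $\tau'(\gamma)=\tau'(\beta)+d\tau'(\alpha)+c$ with $c\in\Q$. Lemma~\ref{padic}, applied to $\tau'$, gives $d\in\{0,\pm1\}$. If $d=0$ then $|w|\asymp|t|$, and rigidity applies.
\end{proof}

Now suppose in addition that $f$ is a polynomial and $t$ is real and positive. Since $t$ is transcendental over $\Q(\alpha)$, complex conjugation shows that $a,b$ are real, and so $a>0$. The next lemma says that no character can distinguish $a$ from $1$, even a character that varies with the point.

\begin{lemma}\label{char}
Let $\Delta\le\R_{>0}$ be a countable group with $a\in\ns\Delta$, and let $(\chi_j)_{j\in\N}$ be homomorphisms $\Delta\to\T$. If $\kappa:\N\to\N$ is such that $\kappa(\beta)=\kappa(\gamma)$ is moderate, then $\chi_{\kappa(\beta)}(a)\approx0$.
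\end{lemma}

\begin{proof}
Enumerate $\Delta$. By Kronecker's Theorem there are $\theta_{j,m}\in\R$ such that $\|\theta_{j,m}\log c-\chi_j(c)\|\le1/m$ for the first $m$ elements $c$ of $\Delta$. Choose a nondecreasing unbounded $m:\N\to\N$ that grows so slowly that, for large $y$,
\[m(y^2)\le m(y)+1\qquad\text{and}\qquad|\theta_{j,m(y)}|\le\log y\ \text{ for all }j\le m(y).\]
Then $m(\beta)$ is huge, and it equals $m(\gamma)$ by rigidity. Hence $\theta_{\kappa(y),m(y)}$ takes the same value $\theta$ at $\beta$ and at $\gamma$. By rigidity again, in $\ns\T$ we have
\[0\approx\theta\log w-\theta\log t=\theta\log a+\theta\log\Bigl(1+\frac b{at}\Bigr)\approx\chi_{\kappa(\beta)}(a).\qedhere\]
\end{proof}

Fix a prime $p$ and an embedding $\Qb\subseteq\overline{\Q}_p$. The elements $s,t,w,a,b$ have finite degree over $\ns\Q$, and $\Q_p$ has finitely many extensions of each degree. So they all lie in $\ns L$ for some finite extension $L$ of $\Q_p$. As $f(s)$ is a hyperinteger, $s$ has a standard part $r\in L$, which is also that of $t$ and $w$.

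\begin{pr}\label{normal}
Assume~\eqref{H}, with $f$ a polynomial, $t>0$ and $w\ne t$. With notation as in Lemma~\ref{padic}, one of the following holds:
\begin{equation}\label{forms}
W=aT,\qquad W=aT+S,\qquad W=a(T-S).
\end{equation}
In the first two cases $v(T)$ is huge. The number $r$ is real algebraic. If $v(a)$ is finite, then the $p$-adic standard part of $a$ is $1$.
\end{pr}

\begin{proof}
Let $\Delta$ be the group of positive real algebraic numbers lying in $L$. The continuous characters of $L^\times$ separate points, so the last assertion follows from Lemma~\ref{char} with constant sequences.

Suppose that we are in case~\ref{bad} of Lemma~\ref{padic}, and let $j=v(S)=v(T)=v(W)$. As $w\ne t$, we have $a\ne1$. By~\eqref{newton}, there are standard functions $l_0,l_1$ with $v(a)=l_0(j)$ and $v(a-1)=l_1(j)$.

If $v(a)\ne0$, let $\chi_i(c)=v(c)/(2l_0(i))$. If $v(a)=0$, then $l_1(j)$ is infinite and $a\equiv1+u\varpi^{l_1(j)}$ modulo $\varpi^{l_1(j)+1}$, for a standard unit $u$. In this case, let $\chi_i$ be a character of $L^\times$ that vanishes on the elements congruent to $1$ modulo $\varpi^{l_1(i)+1}$ and satisfies $\|\chi_i(1+u\varpi^{l_1(i)})\|\ge1/3$. (Where these prescriptions make no sense, let $\chi_i=0$.) Either way $\|\chi_j(a)\|\ge1/3$, against Lemma~\ref{char}.

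This leaves the cases~\eqref{forms}. In them we have, respectively,
\begin{equation}\label{r}
r=\frac b{1-a},\qquad r=\frac{s-b}a,\qquad r=as+b.
\end{equation}
So the standard element $r$ lies in $\ns(\Qb\cap\R)$, hence in $\Qb\cap\R$.
\end{proof}

\section{Ramsey PR of arbitrary equations}\label{s4}

Let $(\alpha,\beta,\gamma)$ be a Ramsey triple with $P(\alpha,\beta,\gamma)=0$, where $P\ne0$. If $\gamma\in\{\alpha,\beta\}$, then $z-x$ or $z-y$ divides $P$, by algebraic independence. So we assume that $\gamma\notin\{\alpha,\beta\}$. Our aim is to reach~\eqref{H}, for which we need two classical results.

\begin{fact}[Siegel~\cite{Sie}; see \cite{ABP} for this form]\label{siegel}
An irreducible affine curve over $\Qb$ with infinitely many points with coordinates in $\Z$ has genus $0$, and has either one place at infinity or two places at infinity that are conjugate over $\Q$.
\end{fact}

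Such a plane curve is therefore parametrised birationally, either by two polynomials, or by two Laurent polynomials each having poles of equal order at $0$ and $\infty$. Their degrees are bounded by the degree of the curve.

\begin{fact}[{see \cite[Chapter~6]{Ser}}]\label{descent}
Let $k\supseteq\Qb$ be algebraically closed. A finite extension of $k(T)$ all of whose branch points lie in $\Qb\cup\{\infty\}$ is generated over $k$ by a finite extension of $\Qb(T)$.
\end{fact}

Let $k$ be the set of those $\xi\in\ns\Qb$ such that $h(\xi)<\beta$ for all $h:\Qb\to\N$. It contains $\alpha$ and is closed under standard functions of any finite number of variables. Hence it is an algebraically closed field, over which $\beta$ is transcendental. The group $\Gamma=\ns\Gal(\Qb/\Q)$ acts on $\ns\Qb$ with fixed field $\ns\Q$. It preserves $\Qb$ and $k$, because the finite set of conjugates of an element is a standard function of that element.

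Let $\mathcal F$ be the family of fields generated over $k(\beta)$ by finitely many hyperintegers that are algebraic over $k(\beta)$. We regard them as function fields over $k$. Each is preserved by $\Gamma$.

\begin{lemma}\label{fields}
\begin{enumerate}
\item Every $E\in\mathcal F$ is a rational function field in which $\beta$ has one pole, or two poles of the same order. We denote this order by $e(E)$.
\item We have $k(\beta,\gamma)\in\mathcal F$ and $\log\gamma/\log\beta\approx1$. The elements $\beta$ and $\gamma$ have the same pole divisor.
\item For each $E'\in\mathcal F$, there is a largest $E\in\mathcal F$ with $e(E)=e(E')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. By the primitive element theorem, $E=k(\beta,\xi)$ with $\xi\in\ns\Z$. Let $G$ be an irreducible polynomial over $k$ with $G(\beta,\xi)=0$. If the set of its zeros in $\ns\Z^2$ were hyperfinite, then $\beta$ would be bounded by a standard function of the coefficients of $G$, against the definition of $k$. So the transfer of Fact~\ref{siegel} applies. The resulting parametrisation has finite degree. It can be chosen as a standard function of the coefficients of $G$, so it is defined over $k$.

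2. The equation makes $\gamma$ algebraic over $\Q(\alpha,\beta)$. If $\gamma\in k$, then $P(\alpha,y,\gamma)$ vanishes identically in $y$. This makes $\gamma$ algebraic over $\Q(\alpha)$, whence $\gamma=\alpha$ by rigidity. So $\gamma\notin k$.

Take the above parametrisation with $\xi=\gamma$, say $\beta=f_1(u)$ and $\gamma=f_2(u)$, with top exponents $n_1,n_2\ge1$. We may assume $|u|\ge1$. Nonzero elements $c\in k$ satisfy $|c|^{\pm1}<\log\beta$, so the leading terms dominate and $\log\gamma/\log\beta\approx n_2/n_1$. Rigidity gives $n_1=n_2$.

3. By Abhyankar's Lemma, the fields $E\in\mathcal F$ with $e(E)=e(E')$ are closed under composita. By the first point, their degrees over $k(\beta)$ are at most $2e(E')$.
\end{proof}

\begin{pr}\label{linear}
There are $f,\tau,a,b$ satisfying~\eqref{H} and one of the following.
\begin{enumerate}
\item\label{poly} $f$ is a polynomial, $a^{\deg f}\in\Qb(s)$, and each $g\in\Gamma$ maps $t$ to $\zeta t+\zeta'$ for some $\zeta,\zeta'\in\Qb$.
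\item\label{laur} $f$ has both positive and negative exponents, $b=0$, and each $g\in\Gamma$ maps $t$ to $\zeta t^{\pm1}$ for some $\zeta\in\Qb$.
\end{enumerate}
\end{pr}

\begin{proof}
\emph{Choice of a field.} Suppose that $\beta$ has a single pole in $k(\beta,\gamma)$, and let $\lambda\in k$ be the value of $\gamma/\beta$ there. By uniqueness of the pole, $\Gamma$ fixes $\lambda$, so $\lambda\in\ns\Q$. Moreover $P^{\rm top}(\alpha,1,\lambda)=0$. Multiplying $\lambda$ by the leading coefficient of this equation gives a hyperinteger algebraic over $\Q(\alpha)$, which we write as $h(\alpha)$. If $\beta$ has two poles, let $h=0$. In both cases $h(\beta)$ is algebraic over $\Q(\beta)$. Let $E$ be given by Lemma~\ref{fields}(3) for $E'=k(\beta,\gamma,h(\beta))$.

Automorphisms of $\ns\N$ act on $\ns\Qb$ and fix $\Qb$ pointwise. Those that fix $\beta$ preserve $k$ and $E$. Let $\sigma$ be an automorphism with $\sigma\beta=\gamma$. As $\log\gamma/\log\beta\approx1$, we have $\sigma k=k$. Thus $\sigma E$ is the largest finite extension of $k(\gamma)$ that is generated by hyperintegers and in which the poles of $\gamma$ have order $e(E)$. Since $\beta$ and $\gamma$ have the same pole divisor, we get $E\subseteq\sigma E$, and then $\sigma E=E$ by maximality of $E$.

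\emph{Descent to $\Qb$.} Let $E_0$ be the relative algebraic closure of $\Qb(\beta)$ in $E$, and let $E_1=kE_0$ be its constant field extension. We claim that every $\xi\in E$ algebraic over $\Q(\alpha,\beta)$ lies in $E_1$.

The finite branch points of $k(\beta,\xi)$ over $k(\beta)$ are algebraic over $\Q(\alpha)$. Suppose that one of them is transcendental, so that $\alpha$ is algebraic over it. It is one of the finitely many branch points of $E$, and these are permuted by the automorphisms fixing $\beta$. Hence $\alpha$ has a finite orbit under these automorphisms. As they preserve the order, they fix $\alpha$. By homogeneity and saturation, $\alpha$ is then a standard function of $\beta$, against rigidity. The claim now follows from Fact~\ref{descent}.

By the claim, $E_1$ contains $\gamma$ and $\sigma E_0$, so $\sigma E_1\subseteq E_1$. Moreover
\[[\sigma E_1:k(\gamma)]=[E_1:k(\beta)]=[E_1:k(\gamma)],\]
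where the last equality holds because the pole divisors agree. Therefore $\sigma E_1=E_1$.

\emph{Coordinates.} The field $E_0$ has genus $0$, and $\beta$ has at most two poles in it. Write $E_0=\Qb(t)$ with these poles at $\infty$, or at $0$ and $\infty$. Then $\beta=f(t)$ with $f\in\Qb[T,T^{-1}]$, and we may assume that $|t|$ is infinite. Being a root of $f(T)=\beta$, the element $t$ has the form $\tau(\beta)$, and then $w=\sigma t$.

Now $k(w)=k(t)$, and $f(w)=\gamma$ has the same poles as $f(t)$. If there is one pole, this gives $w=at+b$ with $a,b\in k$. If there are two, it gives $w=at^{\pm1}$ with $a\in k$, and the exponent is $+1$ because $|wt|>\log\beta$. Let $k_0\subseteq k$ be the algebraic closure of $\Q(\alpha)$. The element $w$ is algebraic over $k_0(t)$, which is algebraically closed in $k(t)$, so $a,b\in k_0$.

Each $g\in\Gamma$ preserves $E_0$ and permutes the poles of $\beta$, which gives the stated form of $gt$. Finally, if $f$ is a polynomial, then $\beta$ has one pole in $k(\beta,\gamma)$ and $\lambda=a^{\deg f}$. From $h(\beta)\in E_0=\Qb(t)$ we obtain $h(\alpha)\in\Qb(s)$, so $\lambda\in\Qb(s)$.
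\end{proof}

It remains to work out the arithmetic of the two cases. We write $f^g$ for the result of applying $g\in\Gamma$ to the coefficients of $f$.

\begin{lemma}\label{polycase}
In case~\ref{poly} of Proposition~\ref{linear}, point~\ref{A2} or point~\ref{A4} of Theorem~\ref{A} holds.
\end{lemma}

\begin{proof}
We are free to compose $\tau$ with affine maps over $\Qb$. Write $f=\sum_{j\le n}c_jT^j$ and translate so that $c_{n-1}=0$. The identity $f^g(gt)=f(t)$ then forces $gt=\zeta t$ and $(gc_j)\zeta^j=c_j$. Let $m$ be the greatest common divisor of the exponents occurring in $f$, and write $m=\sum jl_j$ with $l_j\in\Z$, the sum being over these exponents. Rescale so that $\prod c_j^{l_j}=1$. Then $\zeta^m=1$ for every $g$, so $f\in\Q[T^m]$ and $t^m\in\ns\Q$. After multiplying $\tau$ by a $2m$-th root of unity, we have $t>0$ and still $f\in\Q[T]$.

Proposition~\ref{normal} now gives a real algebraic $r$ and one of the relations~\eqref{forms}. We reduce to $r=0$. If $g$ is standard and $gt=\zeta t$, then $gs=\zeta s$ and $gw=\zeta w$ by equivalence. Hence $ga=a$ and $gb=\zeta b$, and~\eqref{r} gives $gr=\zeta r$. If $r\ne0$, then all standard $g$ fix $t/r$, so $f(rT)\in\Q[T]$. We may thus replace $\tau$ by $(\tau-r)/|r|$ and keep $f$ rational.

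Suppose that $a$ is standard. By Lemma~\ref{degree} we have $a=1$, so $w=t\pm s$. For every prime $p$, this relation forces the common $p$-adic standard part of $s,t,w$ to be $0$. Thus $f(0)$ is the $p$-adic standard part of $\beta$, and lies in $\Z_p$. Hence $f(0)\in\Z$, and $f(NT)\in\Z[T]$ for some $N\in\N$. The leading coefficient is positive since $f(t)>0$. As $s,t$ are algebraically independent, point~\ref{A2} holds.

Otherwise $a=R(s)^{1/n}$ for a nonconstant real rational function $R$. Put $a(S)=R(S)^{1/n}$, whose growth is given by Lemma~\ref{degree}. The coefficients of $P(f(S),f(T),f(W))$, as a polynomial in $T$, are semialgebraic functions of $S$. They vanish at $s$, because $t$ is transcendental over $k$. So they vanish for all large $S$, and point~\ref{A4} holds.
\end{proof}

\begin{lemma}\label{laurcase}
In case~\ref{laur} of Proposition~\ref{linear}, point~\ref{A3} of Theorem~\ref{A} holds.
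\end{lemma}

\begin{proof}
Replacing $\tau$ by a power, assume that the exponents occurring in $f$ are coprime. The element $a$ is nonstandard, as otherwise $\gamma=f(at)$ would be a standard function of $\beta$.

For each $g\in\Gamma$ we have $gt=\zeta t^\varepsilon$, where $\varepsilon=\pm1$ and $f^g(\zeta T^\varepsilon)=f(T)$. By coprimality, the last identity determines $\zeta$ from $f^g$ and $\varepsilon$. In particular, only finitely many $\zeta$ occur. By equivalence, the same description applies to $gs$ and $gw$. Call the three signs $\varepsilon_\alpha(g),\varepsilon_\beta(g),\varepsilon_\gamma(g)$.

Since $gw/gt=ga\in k$, we have $\varepsilon_\gamma=\varepsilon_\beta$, and so $ga=a^{\varepsilon_\beta(g)}$. Thus $\varepsilon_\beta$ is determined by $a$. Now $y\mapsto\varepsilon_y$ is a standard map into the countable set of locally constant functions $\Gal(\Qb/\Q)\to\{\pm1\}$, and we have just seen that its value at $\beta$ is moderate. By Fact~\ref{dich}, $\varepsilon_\alpha=\varepsilon_\beta$. So $s,t,w$ share the same $\varepsilon$, and hence the same $\zeta$.

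Let $d$ be given by Lemma~\ref{degree}, and let $c=a/s^d=w/(ts^d)$. Then $|c|\asymp1$ and $gc=\zeta^{-d}c^\varepsilon$, so $c$ has finitely many conjugates, all of finite absolute value. The elements $s^{\pm1},t^{\pm1},w^{\pm1}$ become algebraic integers on multiplication by a standard integer, because $f(s),f(t),f(w)\in\ns\Z$. The same is then true of $c$. Therefore $c$ is standard, and $d\ne0$. Replacing $\tau$ by $c^d\tau$, we may assume that $w=ts^d$.

Applying $g$ to this relation gives $\zeta=1$. So $gs=s^\varepsilon$ and $f^g(T^\varepsilon)=f(T)$ for all $g\in\Gamma$. It follows that $s+s^{-1}\in\ns\Q$ and that $f(s^n)\in\ns\Q$ for all $n\in\ns\Z$. Taking $g$ to be complex conjugation shows that $s$ and $f$ are real, and $s>0$ because $s,t,w$ have the same sign.

For every $p$, the common $p$-adic standard part of $s,t,w$ is nonzero, so $w=ts^d$ forces it to be $1$. Hence $f(1)\in\Z$. Likewise $s+s^{-1}$, whose denominator is standard, is a hyperinteger. By transfer, there is a real $\varrho>1$ with $\varrho+\varrho^{-1}\in\Z$ and $f(\varrho^n)\in\Q$ for all $n$. Replace $\varrho$ by a power that is congruent to $1$ modulo a common denominator of the coefficients of $f$. Then all $f(\varrho^n)-f(1)$ are integers. Finally, $f(\varrho^n)\to+\infty$ since $f(s)>0$, and the required identity holds because $s,t$ are algebraically independent.
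\end{proof}

\begin{proof}[Proof of Theorem~\ref{A}]
Necessity follows from Fact~\ref{dich} and Lemmas~\ref{polycase} and~\ref{laurcase}. Point~\ref{A1} is clearly sufficient. For points~\ref{A2} and~\ref{A3}, take a Ramsey triple with $\gamma=\beta\pm\alpha$, which exists by \cite[Theorem~B]{RW}. Its image under $n\mapsto f(n)$, respectively $n\mapsto f(\varrho^n)$, is a Ramsey triple solving $P=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{B}]
Suppose that point~\ref{A3} or point~\ref{A4} holds, and put $a(S)=S^{\pm1}$ in the former case. Let $n$ be the top exponent of $f$. Looking at the highest power of $T$ gives $P^{\rm top}(f(S),1,a(S)^n)=0$ for large $S$. Since $a$ is nonconstant, this contradicts the hypothesis on $P^{\rm top}$. The three special cases satisfy that hypothesis.

1. Point~\ref{A1} amounts to $G(y,z)=F(z)$. Point~\ref{A2} reads $F(f(\pm(W-T)))=G(f(T),f(W))$. Comparing homogeneous parts of top degree, a positive power of $W-T$ is a polynomial in $T^n$ and $W^n$. So $n=1$, and $G(y,z)=F(r\pm(z-y))$ with $r=f(0)$. For the converse, take $f=T+r$.

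2. By the previous point, the equation is Ramsey PR if and only if $G_2(z)-G_1(y)=F(r\pm(z-y))$ for some $r\in\Z$. Applying $\partial_y\partial_z$ shows that $F$ is then linear.

3. Take the homogeneous part of top degree in point~\ref{A2}.
\end{proof}

\section{Moreira's pattern: a case study}\label{s5}

This section proves Theorem~\ref{D}. Suppose that a Ramsey triple satisfies $\gamma=\alpha+a(\alpha)\beta$, where $a(x)=(c/x)(1+O(1/x))$ and $c\in\Q^\times$. As $\gamma>0$, we have $c>0$. Let $v$ be the $2$-adic valuation, and apply Proposition~\ref{normal} with $\tau$ the identity. In~\eqref{r} the first and third expressions are infinite, so we are in the second case, with $r=0$. Thus $v(\beta)$ is huge and $v(\gamma)=v(\alpha)$.

So $\alpha$ is an extremely good $2$-adic approximation of $\gamma$. We will attach to each number a measure that records its good approximations. From these measures we extract an integer whose values at $\alpha$ and $\gamma$ differ by a finite nonzero amount.

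Let $K$ be the set of $n\in\ns\N$ such that $n\le g(\alpha)=g(\beta)$ for some $g:\N\to\N$. It consists of moderate numbers and is closed under standard functions. By Fact~\ref{dich}, each $g(\beta)$ is either in $K$ or huge. Write $o_K$ for a quantity of size less than $1/n$ for all $n\in K$. For standard $g:\N^2\to\T$ we have
\begin{equation}\label{agree}
g(\alpha,n)=g(\beta,n)+o_K\qquad(n\in K).
\end{equation}
Indeed, if $g_0(\alpha)=g_0(\beta)$, apply Fact~\ref{dich} to the list of the values $g(y,n)$ for $n\le g_0(y)$, rounded to multiples of $1/g_0(y)$.

Let $\ell:\Q^\times\to\T$ be given by $\ell(u)=\log|u|\bmod1$. It is injective on $\Q_{>0}$. For large $y$, put
\[\delta(y)=2\ell(a(y)),\qquad\kappa(y)=\lfloor1/\|\delta(y)\|\rfloor,\qquad\kappa_0=\kappa(\alpha),\qquad\kappa_1=\kappa(\gamma).\]

\begin{lemma}\label{scales}
The difference $\delta(\gamma)-(\delta(\beta)-\delta(\alpha))$ is negligible. The number $\kappa_0=\kappa(\beta)$ is infinite and lies in $K$, while $\kappa_1\notin K$ and $\kappa_1^3<v(\alpha)$.
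\end{lemma}

\begin{proof}
The first assertion holds because $a(\gamma)a(\alpha)/a(\beta)-1$ is negligible. The point $\delta(\alpha)$ differs from $0$ and $1/2$, so its distance from them is not negligible. If $\kappa(\beta)$ were huge, $\delta(\alpha)$ and $\delta(\gamma)$ would therefore lie in different halves of $\ns\T$, against $\alpha\sim\gamma$. Hence $\kappa(\beta)=\kappa_0\in K$.

By~\eqref{agree} we have $\delta(\gamma)=o_K$. So $\kappa_1\notin K$, and $\kappa_0\sim\kappa_1$ is infinite. Finally, $\kappa(\beta)^3<v(\beta)$ implies $\kappa_1^3<v(\gamma)=v(\alpha)$.
\end{proof}

For $n\ge2$, a \emph{test} of \emph{level} $n$ is a function $\phi:\T\to[0,1]$ of the form $\phi(z)=\max(0,1-n\|z-i/n\|)$ with $i\in\Z$. Its \emph{support} is the set where it is positive. We also use internal tests.

\begin{pr}\label{measure}
There are a function $\Psi:\Q^\times\to\T$ and finitely supported measures $(\mu_y)_{y\in\N}$ on $\T$ such that $\Psi(\gamma)=\Psi(\alpha)$ and, for every test $\phi$ of moderate level,
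\begin{equation}\label{add}
\mu_\gamma(\phi)=\mu_\alpha(\phi)+\mu_\beta(\phi)+\phi(A)
\end{equation}
up to a negligible error. Here $A$ is a point of the form $\Psi(\beta)+\delta(\alpha)+O(1/\alpha)$.
\end{pr}

\begin{proof}
The continuous characters of $\Q_2^\times$ separate the points of $\Q^\times$, so their restrictions are dense in the dual of the discrete group $\Q^\times$. Let $\hgt(u)$ be the larger of the absolute values of the numerator and denominator of $u$. For $m\ge1$, choose a continuous character $\psi_m$ of $\Q_2^\times$ such that $\|\psi_m(u)-\ell(u)\|\le1/m$ whenever $\hgt(u)\le m$. Each $\psi_m$ is locally constant.

Fix $\theta\in[0,1)$ with $\|\log v(\beta)-\theta\|\approx0$. Let $m(z)$ be the integer nearest to $\log v(z)-\theta$, and put $\Psi(z)=\psi_{m(z)}(z)$. Where this is undefined, put $\Psi(z)=0$.

Call $u\in\Q\setminus\{y\}$ a \emph{cut} of $y$ if $v(y-u)>\hgt(u)$ and $|u|>\hgt(u)^{1/2}$. Distinct rationals satisfy $v(u-u')\le\log_2(2\hgt(u)\hgt(u'))$, so each $y$ has finitely many cuts. For the same reason, if $u\ne u'$ are cuts of $y$ and $\hgt(u)\le\hgt(u')$ are large, then $\hgt(u')\ge\hgt(u)^2$. Consequently,
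\begin{equation}\label{sparse}
\textstyle\sum1/\log\hgt(u),\text{ taken over an internal set of huge cuts of one number, is negligible.}
\end{equation}

Let $\rho(x)=\min(1,\max(0,2x-1))$ and $\eta(x)=\min(1,\max(0,2-8\|x\|))$. Define
\begin{align*}
\omega(u,z)&=\rho\Bigl(\frac{\log|u|}{\log\hgt(u)}\Bigr)\,\rho\Bigl(\frac{\log v(z)}{2\log\hgt(u)}\Bigr)\,\eta(\log v(z)-\theta),\\
\mu_y(\phi)&=\sum_{u\text{ a cut of }y}\omega(u,y-u)\,\phi\bigl(\Psi(y-u)-\ell(u/c)\bigr).
\end{align*}
Where it is defined, $\omega(u,y-u)$ vanishes unless $u$ is a cut of $y$. Write $a=a(\alpha)$. We split the cuts of $\gamma$ into three groups.

\emph{Moderate cuts other than $\alpha$.} For moderate $u\ne\alpha$, the quotient $(\gamma-u)/(\alpha-u)$ is congruent to $1$ modulo a huge power of $2$. So $\gamma-u$ and $\alpha-u$ have the same valuation and the same image under $\Psi$. Taking $u=0$ gives $\Psi(\gamma)=\Psi(\alpha)$. All cuts of $\alpha$ are moderate, so this group contributes exactly $\mu_\alpha(\phi)$.

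\emph{The cut $\alpha$.} It has weight $1$, and $m(a\beta)=m(\beta)$ is huge. Up to a negligible error, it contributes $\phi(A)$ with $A=\Psi(\beta)+\ell(a)-\ell(\alpha/c)$. This point has the stated form.

\emph{Huge cuts.} All cuts of $\beta$ are huge, because $v(\beta-u')=v(u')<\hgt(u')$ for moderate $u'\ne0$. Match each huge $u'$ with $u=\alpha+au'$, so that $z=\gamma-u$ equals $az'$, where $z'=\beta-u'$. Suppose that $u$ or $u'$ is a cut of positive weight. Then
\[\log\hgt(u)-\log\hgt(u'),\qquad\log|u|-\log|u'|,\qquad v(z)-v(z')\]
are bounded by a moderate number depending only on $\alpha$. Because of the factor $\eta$ we have $m(z)=m(z')$, and this number is at least $\frac12\log\hgt(u)$. It follows that, for a moderate $M$ depending only on $\alpha$, each of
\[|\omega(u,z)-\omega(u',z')|,\qquad\|\Psi(z)-\Psi(z')-\ell(a)\|,\qquad\|\ell(u)-\ell(u')-\ell(a)\|\]
is at most $M/\log\hgt(u)$. The terms $\ell(a)$ cancel in $\Psi(z)-\ell(u/c)$, and $\phi$ has a moderate Lipschitz constant. By~\eqref{sparse}, this group contributes $\mu_\beta(\phi)$ up to a negligible error.
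\end{proof}

Put $B=\Psi(\beta)$ and $C=\Psi(\beta)+\delta(\beta)$. We next show that~\eqref{add} determines $\mu_\beta$ modulo $4$.

\begin{lemma}\label{half}
The congruence
\begin{equation}\label{halves}
\mu_y(\phi)\equiv-\tfrac12\phi(\Psi(y))-\tfrac12\phi(\Psi(y)+\delta(y))\pmod4
\end{equation}
holds up to a negligible error when $y=\beta$ and $\phi$ has moderate level. It holds up to an infinitesimal error when $y=\gamma$ and $\phi$ has level at most $\kappa_1^3$.
\end{lemma}

\begin{proof}
Let $D_y(\phi)=\mu_y(\phi)+\phi(\Psi(y))$. Suppose that $N$ and the level of $\phi$ lie in $K$. By~\eqref{agree}, applied to $D_y(\phi)/N$, we have $D_\alpha(\phi)\equiv D_\beta(\phi)+o_K$ modulo $N$. So~\eqref{add} gives
\begin{equation}\label{double}
D_\gamma(\phi)\equiv2D_\alpha(\phi)+\phi(A)-\phi(B)+o_K\pmod N.
\end{equation}
Enumerate the tests as $\phi_1,\phi_2,\dots$. Let $J(y)$ be the largest $j\in\{0,\dots,y\}$ such that $D_y(\phi_1),\dots,D_y(\phi_j)$ all lie within $4^{-j}$ of $2^j\Z$. We claim that $\kappa_0\le h(J(\alpha))$ for some standard $h$.

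Suppose not, and let $j=J(\alpha)$, which then lies in $K$. Since $\|A-B\|\le2/\kappa_0$, for $i\le j+2$ we have $D_\gamma(\phi_i)\equiv2D_\alpha(\phi_i)$ modulo $2^{j+2}$, up to an error that is infinitely smaller than $4^{-j}$. It follows that $|J(\gamma)-j|\le1$, so $J(\gamma)=j$ by rigidity.

For all $i\le j+1$, the numbers $D_\alpha(\phi_i)$ and $D_\gamma(\phi_i)$ are infinitely close to hyperintegers. For infinite $i\le j$, this holds by the definition of $J$. If $i$ is finite or $i=j+1$, it holds because rigidity gives $D_\alpha(\phi_i)\approx D_\gamma(\phi_i)\approx2D_\alpha(\phi_i)$ modulo $1$.

With $i$ ranging up to $J(y)+1$, let $\epsilon(y)$ be the largest of the $\|D_y(\phi_i)\|$. Let $\nu(y)$ be the least $2$-adic valuation of the integers nearest to the $D_y(\phi_i)$, capped at $J(y)+1$. If $\epsilon(\alpha)>4^{-j-1}$, then $\epsilon(\gamma)/\epsilon(\alpha)\approx2$. If $\nu(\alpha)\le j$, then $\nu(\gamma)=\nu(\alpha)+1$. Both conclusions violate rigidity. Hence $J(\alpha)\ge j+1$, a contradiction that proves the claim.

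By equivalence $\kappa_1\le h(J(\gamma))$, so $J(\gamma)\notin K$. Thus $D_\gamma(\phi)\equiv o_K$ modulo $8$ whenever the level of $\phi$ lies in $K$. As $A=C+o_K$, for such $\phi$ the congruence~\eqref{double} gives $2D_\beta(\phi)\equiv\phi(B)-\phi(C)+o_K$ modulo $8$. This is~\eqref{halves} for $y=\beta$, with error $o_K$.

Finally, let $J'(y)$ be the largest $j\le y$ such that~\eqref{halves} holds with error at most $1/j$ for all tests of level at most $j$. We have shown that $J'(\beta)\notin K$, so $J'(\beta)$ is huge. In particular $J'(\beta)>\kappa(\beta)^3$, whence $J'(\gamma)>\kappa_1^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{D}]
Put $E=\Psi(\alpha)=\Psi(\gamma)$ and $E'=E+\delta(\gamma)$. By Proposition~\ref{measure} and Lemma~\ref{half}, tests of moderate level satisfy
\begin{equation}\label{step}
\mu_\gamma(\phi)\equiv\mu_\alpha(\phi)+\phi(A)-\tfrac12\phi(B)-\tfrac12\phi(C)\pmod4
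\end{equation}
up to a negligible error. Tests of level at most $\kappa_1^3$ therefore satisfy
\begin{equation}\label{five}
\mu_\alpha(\phi)\approx-\phi(A)+\tfrac12\phi(B)+\tfrac12\phi(C)-\tfrac12\phi(E)-\tfrac12\phi(E')\pmod4.
\end{equation}
By~\eqref{agree} and Lemma~\ref{scales}, these five points are placed as follows:
\[B=E+o_K,\qquad E'=E+o_K,\qquad\kappa_0\|A-E\|\approx\kappa_0\|C-E\|\approx\kappa_1\|A-C\|\approx1.\]

Fix $\vartheta\in(\frac1{10},\frac15)$ different from the countably many numbers $\operatorname{dist}(\mu_y(\phi),4\Z)$ with $y$ and $\phi$ standard. Call $\phi$ \emph{$y$-heavy} if this distance exceeds $\vartheta$. When $y=\alpha$ and $\phi$ has moderate level, the distance differs from $\vartheta$ by an amount that is not negligible. So, by~\eqref{step}, a test of moderate level whose support avoids $A,B,C$ is $\alpha$-heavy if and only if it is $\gamma$-heavy.

Let $\rad_y\phi$ be the supremum of the distance from $\Psi(y)$ on the support of $\phi$. A \emph{$y$-chain} is a sequence $\phi_1,\dots,\phi_n$ of $y$-heavy tests with pairwise disjoint supports such that
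\begin{itemize}
\item each $\phi_i$ has level at most $v(y)$, and $\rad_y\phi_i\le2/\kappa(y)$; and
\item if $j\ge i+2$, then the level of $\phi_i$ is at most $(\rad_y\phi_j)^{-3}$.
\end{itemize}
Subsequences of chains are chains. Let $N(y)$ be the maximal length of a $y$-chain. Recall that $\rad_\alpha=\rad_\gamma$ and that $v(\alpha)=v(\gamma)$ is moderate.

Take a longest $\gamma$-chain. Its supports avoid $A$ and $C$. Delete the test whose support contains $B$, if there is one, so that the remaining tests are $\alpha$-heavy. Put in front of them two tests of level $\kappa_1^2$, one with value at least $1/2$ at $A$ and one with value at least $1/2$ at $C$. Each of their supports contains only one of the five points, so both are $\alpha$-heavy by~\eqref{five}. All the supports are disjoint and $\kappa_1^2\le(\kappa_1/2)^3$, so we have built an $\alpha$-chain. Hence $N(\alpha)\ge N(\gamma)+1$.

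Conversely, take a longest $\alpha$-chain. Let $j$ be the last index with $\rad_\alpha\phi_j>2/\kappa_1$, or $0$ if there is none. For $i\le j-2$, the level of $\phi_i$ is at most $\kappa_1^3$, so by~\eqref{five} its support contains one of the five points. Thus $j\le7$. Delete the first $j$ tests, and the test whose support contains $B$. What is left is a $\gamma$-chain.

We conclude that $1\le N(\alpha)-N(\gamma)\le8$, against rigidity.
\end{proof}

\section{Equations solved for one variable}\label{s6}

\begin{pr}\label{exotic}
The equations $y=xz+x$ and $y=xz+z$ are Ramsey PR.
\end{pr}

\begin{proof}
Fix a finite colouring of $\N$. Let $b_1=1$ and $b_{n+1}=b_n+b_n!$. For $i<j<l$ the quotient $(b_l-b_j)/(b_j-b_i)$ is a positive integer. By Ramsey's Theorem for triples, after passing to a subsequence all these quotients have the same colour. Let $H$ consist of the numbers $x_l=(b_l-b_2)/(b_2-b_1)$ with $l>2$. For $l<m$, the number $z=(b_m-b_l)/(b_l-b_2)$ has the same colour and satisfies $x_m=x_lz+x_l$.

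For the second equation we use \cite[Theorem~A]{SQ}. It provides an increasing sequence $(b_i)$ such that all the numbers $b_j/b_i$ and $b_l/(b_i+b_j)$, for $i<j<l$, are integers of the same colour. Let $H$ consist of the numbers $x_l=b_l/b_1$ with $l>1$. For $l<m$, the number $z=b_m/(b_1+b_l)$ satisfies $x_m=x_lz+z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{C}]
Let a Ramsey triple solve $y=Q(x,z)$ or $z=Q(x,y)$. If $Q$ depends only on $x$, then the equation is $z=x$, because $\beta$ is huge and by rigidity. Otherwise $\gamma$ is huge, and rigidity applied to $\log\gamma/\log\beta$ shows that $Q$ has degree $1$ in its second variable. So the equation can be written as $z=a(x)y+b(x)$, where $1/a$, respectively $a$, is a polynomial. We may assume that it is not $z=y$.

Apply Lemma~\ref{degree} and Proposition~\ref{normal} with $\tau$ the identity. By~\eqref{r}, the number $r$ is rational. The polynomial $a^{\mp1}$ is either $1$, or is linear with positive leading coefficient and takes the value $0$ or $1$ at $r$. In the first case we obtain $Z=Y\pm X$. In the second case it equals $qX$ or $qX+1$, and the forms~\eqref{forms} give the following possibilities.
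\[
\begin{array}{l|l|l|l}
a & Z=aY & Z=aY+X & Z=a(Y-X)\\ \hline
1/(qX) & Y=qXZ & Y=qX(Z-X) & Y=qXZ+X\\
1/(qX+1) & Y=qXZ+Z & Y=(qX+1)(Z-X) & Y=qXZ+X+Z\\
qX & Z=qXY & Z=qXY+X & Z=qX(Y-X)\\
qX+1 & Z=qXY+Y & Z=qXY+X+Y & Z=(qX+1)(Y-X)
\end{array}
\]
The equations $Y=qX(Z-X)$ and $Y=(qX+1)(Z-X)$ are excluded by Theorem~\ref{D}, applied to the image of the triple under $n\mapsto N(n-r)$, where $N$ is the denominator of $r$. The equations $Y=qXZ+X+Z$ and $Z=qXY+X+Y$ become $Y=qXZ$ and $Z=qXY$ on replacing $r$ by $r-1/q$. So only the equations in the statement remain.

We now derive the conditions on $r$. For every prime $p$, the $p$-adic standard part of $\alpha$ lies in $\Z_p$. By Proposition~\ref{normal}, it is a value of $r$ for which the equation takes one of the forms~\eqref{forms}. For $Y=qXZ$ and $Z=qXY$ the only such values are $r$ and $r+1/q$, so $(r,q)$ is admissible. For $Z=Y\pm X$, $Y=qXZ+X$ and $Y=qXZ+Z$ the only such value is $r$, so $r\in\Z$.

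Conversely, the linear equations are Ramsey PR by Theorem~\ref{A}. By the previous paragraph, the Ramsey triples given by Proposition~\ref{exotic} are divisible by every standard positive integer. Their images under $n\mapsto r+n/q$ solve $Y=qXZ+X$ and $Y=qXZ+Z$.

Finally, let $(r,q)$ be admissible. Choose an integer $\varrho>1$ such that, for each prime $p$ dividing the denominator of $r$ or of $1/q$, it is congruent modulo a high power of $p$ to $0$ if $r\in\Z_p$, and to $1$ otherwise. Then all the numbers $r+\varrho^n/q$ are integers. The map $n\mapsto r+\varrho^n/q$ sends Ramsey triples solving $z=y\pm x$ to Ramsey triples solving $Z=qXY$ and $Y=qXZ$.
\end{proof}

\section{Open problems}\label{s7}

Up to affine changes of variable, four equations separate Theorem~\ref{C} from a classification of all the patterns $x,y,Q(x,y)$.

\begin{problem}
Which of $z=xy+x$, $\ z=xy+y$, $\ z=x(y-x)$ and $z=(x+1)(y-x)$ are Ramsey PR?
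\end{problem}

A negative answer for the third would settle the last two open entries of \cite[Table~3]{RW}.

\begin{problem}
Which equations in case~\ref{A4} of Theorem~\ref{A} are Ramsey PR? For instance, is $(x^3+x^2+1)z=(x^3+x+1)y$?
\end{problem}

Positive answers here may require analytic number theory. If the last equation is Ramsey PR, then colouring by the Liouville function $\lambda$ shows that $\lambda(n^3+n+1)=\lambda(n^3+n^2+1)$ for infinitely many $n$, a statement in the spirit of Chowla's conjecture for polynomials.

\end{document}
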